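\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Critical metrics by nearest-point projection]
{Critical metrics of Laplacian eigenvalues by nearest-point projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of El Soufi and Ilias that describe
the critical metrics of a Laplacian eigenvalue on a closed manifold, among
all metrics of given volume or within a conformal class. It uses only the
min-max principle and the projection of a point onto a compact convex set.
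The projection produces either the required map into a sphere or a
deformation that increases the eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge2$. A Riemannian
metric $g$ on $M$ determines a Laplacian $\Delta_g$, with eigenvalues
$$0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\cdots$$
and eigenspaces $E_k(g)$. The search for metrics of given volume that make
$\lambda_k$ as large as possible goes back to Hersch \cite{H} and Berger
\cite{B}. Nadirashvili \cite{N} discovered that, on surfaces, it leads to
minimal immersions into spheres. Two questions lie behind this connection.
\begin{itemize}
\item[(1)] \emph{Which metrics are critical for $\lambda_k$?}
\item[(2)] \emph{At a metric that is not critical, in which direction does
$\lambda_k$ grow?}
\end{itemize}
Since $\lambda_k$ is not differentiable, a metric is called critical when,
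along each volume-preserving deformation, the product of the two one-sided
derivatives of $\lambda_k$ is nonpositive.

El Soufi and Ilias studied these questions in all dimensions, for $k=1$ in
\cite{EI1,EI2} and for every $k\ge1$ in \cite{EI3}. The main results of
\cite{EI3} are a formula for the one-sided derivatives (Theorem~2.1 there)
and the following conditions (Theorems~3.1 and~4.1 there).
\begin{itemize}
\item \emph{Necessity.} If $g$ is critical for $\lambda_k$, then
$\sum_i du_i\otimes du_i=g$ for finitely many $u_i\in E_k(g)$. If $g$ is
critical in its conformal class, then $\sum_i u_i^2=1$ for finitely many
$u_i\in E_k(g)$.
\item \emph{Sufficiency.} Both converses hold when
$\lambda_{k-1}(g)<\lambda_k(g)$ or $\lambda_k(g)<\lambda_{k+1}(g)$.
\end{itemize}
The first identity describes an isometric minimal immersion into a sphere
\cite{T}, and the second a harmonic map into a sphere with constant energy
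density. We reprove all three theorems, under the same numbers.

The proof in \cite{EI3} has three stages. First, the eigenvalues are
differentiated with the help of Rellich--Kato theory and Berger's formula
for the variation of $\Delta_g$. Second, a convex cone is separated from
$g$, which gives an identity mixing the $u_i$ and their differentials.
Third, this identity is disentangled, directly if $n=2$ and through an
auxiliary elliptic equation if $n\ge3$. The last two stages are then
repeated for conformal classes. Fraser and Schoen \cite{FS} avoided
analytic perturbation theory for maximizers on surfaces, by differentiating
the eigenvalue almost everywhere and passing to limits of eigenfunctions.
Karpukhin and M\'etras \cite{KM} adapted their argument to critical metrics
in every dimension, keeping the separation scheme (see also \cite{L}).
Petrides and Tewodrose \cite{PT} developed a much more general theory based
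on the Clarke subdifferential.

Our proof has two steps. In the first, we squeeze $\lambda_k(g_t)$ between
two bounds obtained from test spaces \emph{that do not depend on $t$}. No
eigenfunction of $g_t$ has to be differentiated or made to converge. In the
second, we replace the $L^2$ product on symmetric tensors by a Sobolev
product, for which the gradient attached to an eigenfunction $w$ is, up to
sign,
$$\Phi(w)=(\hbox{trace-free part of }dw\otimes dw)+w^2g .$$
The equation $\sum_i\Phi(u_i)=g$ already says that $(u_i)$ is a weakly
conformal map into the unit sphere. The third stage thus disappears: the
positivity on which it rested is built into the scalar product. It remains
to project $g$ onto the convex hull of the normalized gradients. This one
projection gives necessity and sufficiency, for both problems and all
$n\ge2$, and it also answers Question (2).

Several ingredients are known. The formula of Theorem \ref{deriv} for an
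arbitrary index inside a multiple eigenvalue appears in \cite{HY} for
matrices and in \cite{PT} in a general setting; \cite{P1} proves a version
of it by weak compactness. The estimate we use for it is the elementary one
behind Finsler's lemma \cite{F}. Taking the shortest element of a convex
hull of gradients is a standard device in nonsmooth optimization (see
\cite{CDW} for matrix eigenvalues), and a max-min slope of $\lambda_k$ is
used in \cite{P2}. For $n=2$, the tensor $\Phi(w)$ is, up to normalization,
the one in \cite{FS}. What we contribute is the scalar product of Lemma
\ref{grad} and the resulting short route through the whole proof. The
results of \cite{EI3} on ratios of eigenvalues are not discussed here.

\section{One-sided derivatives of the eigenvalues}

Fix a metric $g$ and an integer $k\ge1$. Write $\Delta=\Delta_g$,
$\lambda_i=\lambda_i(g)$, $\lambda=\lambda_k$ and $E=E_k(g)$, and define
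$p\le k\le q$ by
$$\lambda_{p-1}<\lambda_p=\dots=\lambda_q<\lambda_{q+1}.$$
We denote by $(\,,\,)$ the pointwise product of tensors, by $v_g$ the
volume element, by $S^2(M)$ the space of smooth symmetric $2$-tensors, and
by $\|u\|^2=\int_M(|du|^2+u^2)\,v_g$ the squared norm of $H^1(M)$.

We use the min-max principle in the following form. If the Rayleigh
quotient of a metric $g'$ is at most $a$ on a subspace of $H^1(M)$ of
dimension $k+1$, then $\lambda_k(g')\le a$. If it is at least $a$ on a
subspace of codimension $k$, then $\lambda_k(g')\ge a$.

A \emph{deformation with velocity} $h\in S^2(M)$ is a family of smooth
metrics such that $g_t=g+th+o(t)$, uniformly on $M$. This includes all
analytic families. We have, again uniformly,
\begin{align*}
|du|^2_{g_t}&=|du|^2-t(du\otimes du,h)+o(t)|du|^2,\\
v_{g_t}&=\big(1+\tfrac t2(g,h)+o(t)\big)v_g .
\end{align*}
Hence the quadratic form $B_t(u)=\int_M(|du|_{g_t}^2-\lambda u^2)\,v_{g_t}$
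satisfies
\begin{equation}\label{exp}
B_t(u)=B_0(u)+tQ_h(u)+o(t)\|u\|^2,
\end{equation}
where $o(t)$ is uniform in $u\in H^1(M)$ and
$$Q_h(u)=-\int_M\Big(du\otimes du-\tfrac12(|du|^2-\lambda u^2)g,\;h\Big)v_g .$$
Let $\mu_p(h)\le\dots\le\mu_q(h)$ be the eigenvalues of $Q_h$ on $E$,
relative to the $L^2$ product.

\begin{theorem}\label{deriv}
Along any deformation with velocity $h$, both one-sided derivatives of
$\lambda_k(g_t)$ exist at $t=0$, and
$$\frac{d}{dt}\lambda_k(g_t)\Big|_{t=0^+}=\mu_k(h),\qquad
\frac{d}{dt}\lambda_k(g_t)\Big|_{t=0^-}=\mu_{p+q-k}(h).$$
In particular, the right derivative is the smallest $\mu_i(h)$ and the left
derivative is the largest when $k=p$, and conversely when $k=q$.
\end{theorem}

\begin{proof}
Write $\mu_i=\mu_i(h)$. Choose an $L^2$-orthonormal basis $(e_i)_{i\ge0}$
with $\Delta e_i=\lambda_ie_i$, such that $e_p,\dots,e_q$ diagonalize $Q_h$
on $E$ and $Q_h(e_i)=\mu_i$. Given a real number $s\ne\mu_k$, put
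$S(u)=Q_h(u)-s\int_Mu^2\,v_g$ and define a sign $\sigma$ and a subspace
$F\subset H^1(M)$ by
$$\begin{array}{lll}
\sigma=-1,\quad&F=\operatorname{span}\{e_i:i\le k\}\quad&\hbox{if }s>\mu_k,\\[2pt]
\sigma=+1,&F=\overline{\operatorname{span}}\,\{e_i:i\ge k\}&\hbox{if }s<\mu_k.
\end{array}$$
For $e_i\in F\cap E$, the number $S(e_i)=\mu_i-s$ has sign $\sigma$. For
the other $e_i\in F$, the numbers
$B_0(e_i)/\|e_i\|^2=(\lambda_i-\lambda)/(\lambda_i+1)$ have sign $\sigma$
and stay away from $0$. Split $u\in F$ orthogonally as $x+y$, with $x\in E$
and $y\perp E$. Then, for a constant $c>0$,
$$\sigma B_0(u)\ge c\|y\|^2\qquad\hbox{and}\qquad\sigma S(x)\ge2c\|x\|^2 .$$
As $S$ is bounded on $H^1(M)$, Young's inequality gives
$\sigma S(u)\ge c\|x\|^2-C\|y\|^2$ for a constant $C>0$. By \eqref{exp},
\begin{align*}
\sigma\int_M\big(|du|^2_{g_t}-(\lambda+st)u^2\big)v_{g_t}
&=\sigma B_0(u)+t\sigma S(u)+o(t)\|u\|^2\\
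&\ge ct\|x\|^2+(c-Ct)\|y\|^2+o(t)\|u\|^2
\end{align*}
for $t>0$. For small $t$ we have $c-Ct\ge ct$, so this is nonnegative on
all of $F$. The min-max principle now gives $\lambda_k(g_t)\le\lambda+st$
if $s>\mu_k$, and $\lambda_k(g_t)\ge\lambda+st$ if $s<\mu_k$. Thus the
right derivative is $\mu_k$. For the left derivative, apply this to
$g_{-t}$ and note that $\mu_k(-h)=-\mu_{p+q-k}(h)$.
\end{proof}

\begin{remark}
For an analytic deformation, let $\Delta'=\frac{d}{dt}\Delta_{g_t}|_{t=0}$.
Differentiating $B_t(w)=\int_Mw(\Delta_{g_t}w-\lambda w)\,v_{g_t}$, and its
polarization, shows that $Q_h(w,w')=\int_Mw'\Delta'w\,v_g$ for $w,w'\in E$.
So the $\mu_i(h)$ are the eigenvalues of $\Delta'$ compressed to $E$, and
Theorem \ref{deriv} contains all four assertions of
\cite[Theorem 2.1]{EI3}.
\end{remark}

We next write $Q_h$ as a scalar product. Decompose each $h\in S^2(M)$ as
$h=h^\circ+\varphi g$, with $h^\circ$ trace-free, and set
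$$\langle h_1,h_2\rangle=\int_M\Big[(h_1^\circ,h_2^\circ)
+\lambda\varphi_1\varphi_2+\frac{n-2}{4}(d\varphi_1,d\varphi_2)\Big]v_g .$$
This is positive definite, since $\lambda>0$ and $n\ge2$. To handle the two
problems together, we define a space $\cH$ and a quadratic map
$\Phi:E\to\cH$ in each case:
$$\begin{array}{lll}
\hbox{\emph{general case:}}&\cH=S^2(M),&\Phi(w)=(dw\otimes dw)^\circ+w^2g,\\[2pt]
\hbox{\emph{conformal case:}}\quad&\cH=C^\infty(M)\,g,\quad&\Phi(w)=w^2g .
\end{array}$$

\begin{lemma}\label{grad}
In both cases, $Q_h(w)=-\langle\Phi(w),h\rangle$ for all $w\in E$ and
$h\in\cH$.
\end{lemma}

\begin{proof}
Every $w\in E$ satisfies
\begin{equation}\label{sq}
|dw|^2=\lambda w^2-\tfrac12\Delta(w^2).
\end{equation}
Since $(g,h)=n\varphi$, the integrand of $-Q_h(w)$ equals
\begin{multline*}
\big((dw\otimes dw)^\circ,h^\circ\big)+\varphi|dw|^2+\tfrac n4\varphi\,\Delta(w^2)\\
=\big((dw\otimes dw)^\circ,h^\circ\big)+\lambda\varphi w^2
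+\tfrac{n-2}4\varphi\,\Delta(w^2).
\end{multline*}
Integrate the last term by parts. In the conformal case the first term
vanishes, because $h^\circ=0$.
\end{proof}

\section{Critical metrics under a volume constraint}

\begin{definition}
The metric $g$ is \emph{critical} for $\lambda_k$ if
$$\frac{d}{dt}\lambda_k(g_t)\Big|_{t=0^-}\cdot
\frac{d}{dt}\lambda_k(g_t)\Big|_{t=0^+}\le0$$
for every analytic volume-preserving deformation $g_t$ of $g$. It is
\emph{critical in its conformal class} if this holds whenever, in addition,
the $g_t$ are conformal to $g$.
\end{definition}

Until Lemma \ref{iso}, we treat both cases at once, and ``critical'' has
the corresponding meaning. Criticality and the conditions to be proved are
unaffected by rescaling $g$, so we assume that $\vol(g)=1$.

The derivative of the volume along a deformation with velocity $h$ is
$\frac n2\int_M\varphi\,v_g=\frac n{2\lambda}\langle g,h\rangle$. The
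velocities allowed in the definition are therefore exactly the elements of
$$\cH_0=\{h\in\cH:\langle g,h\rangle=0\},$$
each $h\in\cH_0$ being realized by $g_t=\vol(g+th)^{-2/n}(g+th)$. By
Theorem \ref{deriv},
\begin{equation}\label{crit}
g\hbox{ is critical}\iff
\mu_k(h)\,\mu_{p+q-k}(h)\le0\ \hbox{ for all }h\in\cH_0 .
\end{equation}
(The same criterion results if smooth deformations replace analytic ones.)

Let $K$ be the set of finite sums $\sum_i\Phi(u_i)$ with $u_i\in E$ and
$\sum_i\int_Mu_i^2\,v_g=1$. As $\Phi$ is quadratic, $K$ is the convex hull
of the image under $\Phi$ of the $L^2$ unit sphere of $E$. This image is a
compact subset of a finite-dimensional space, so $K$ is compact. Let $T$ be
the point of $K$ nearest to $g$ for $\langle\,,\,\rangle$, and put
$$h_*=g-T,\qquad\delta=\langle h_*,h_*\rangle^{1/2}.$$

\begin{proposition}\label{proj}
The tensor $h_*$ belongs to $\cH_0$, and
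\begin{enumerate}
\item[i)] $\mu_p(h_*)\ge\delta^2$;
\item[ii)] $\mu_p(h)\le\langle h_*,h\rangle\le\mu_q(h)$ for every $h\in\cH_0$.
\end{enumerate}
Consequently, if $g$ is critical, then $g=\sum_i\Phi(u_i)$ for finitely
many $u_i\in E$. The converse holds if $k=p$ or $k=q$.
\end{proposition}

\begin{proof}
Write $T=\sum_i\Phi(u_i)$ with $\sum_i\int_Mu_i^2\,v_g=1$. Then
$\langle T,g\rangle=\lambda=\langle g,g\rangle$, so $h_*\in\cH_0$.

i) Let $w\in E$ have unit $L^2$ norm. Since $\Phi(w)\in K$ and $T$ is the
nearest point, $\langle\Phi(w)-T,h_*\rangle\le0$. By Lemma \ref{grad},
$$Q_{h_*}(w)=-\langle\Phi(w),h_*\rangle\ge-\langle T,h_*\rangle
=\langle g-T,h_*\rangle=\delta^2 .$$

ii) We have $\langle h_*,h\rangle=-\langle T,h\rangle=\sum_iQ_h(u_i)$, and
this sum lies between $\mu_p(h)$ and $\mu_q(h)$.

If $g$ is critical, then \eqref{crit} and (i) force $\delta=0$, that is,
$g=T$. Conversely, if $g$ is any finite sum $\sum_i\Phi(u_i)$, then taking
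traces gives $\sum_iu_i^2=1$. Hence $g\in K$ and $h_*=0$. By (ii),
$\mu_p(h)\mu_q(h)\le0$ on $\cH_0$, which is \eqref{crit} when $k=p$ or
$k=q$.
\end{proof}

\begin{lemma}\label{iso}
In the general case, functions $u_1,\dots,u_d\in E$ satisfy
$\sum_i\Phi(u_i)=g$ if and only if
$\sum_idu_i\otimes du_i=\frac\lambda n\,g$.
\end{lemma}

\begin{proof}
The first equation means that $\sum_idu_i\otimes du_i$ has no trace-free
part and that $\sum_iu_i^2=1$. By \eqref{sq}, the trace of this tensor is
then $\lambda$, which gives the second equation. Conversely, take the
divergence of the second equation. Since
$\dv(dw\otimes dw)=\frac12d(|dw|^2-\lambda w^2)$ for $w\in E$, and
$\sum_i|du_i|^2=\lambda$, the function $\sum_iu_i^2$ is constant. By
\eqref{sq} it equals $1$.
\end{proof}

Multiplying the $u_i$ by $\sqrt{n/\lambda}$, we obtain the first
characterization from Proposition \ref{proj} and Lemma \ref{iso}.

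\begin{theorem}[El Soufi--Ilias]\label{general}
Let $g$ be a metric on $M$ and let $k\ge1$.
\begin{enumerate}
\item[i)] If $g$ is critical for $\lambda_k$, then
$\sum_{i=1}^d du_i\otimes du_i=g$ for some $u_1,\dots,u_d\in E_k(g)$.
\item[ii)] If such functions exist, and if $\lambda_{k-1}(g)<\lambda_k(g)$
or $\lambda_k(g)<\lambda_{k+1}(g)$, then $g$ is critical for $\lambda_k$.
\end{enumerate}
\end{theorem}

Proposition \ref{proj} also answers Question (2), in both cases.

\begin{corollary}
Suppose that $\delta>0$. Along a deformation with velocity $h_*/\delta$,
all one-sided derivatives of $\lambda_p,\dots,\lambda_q$ are at least
$\delta$. For any other unit vector of $\cH_0$, the right derivative of
$\lambda_p$ is less than $\delta$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{deriv} with (i) for the first claim, and with (ii) and
the Cauchy--Schwarz inequality for the second.
\end{proof}

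\section{Critical metrics under a conformal constraint}

In the conformal case, the equation $\sum_i\Phi(u_i)=g$ reads
$\sum_iu_i^2=1$. The second characterization is therefore the last
assertion of Proposition \ref{proj}.

\begin{theorem}[El Soufi--Ilias]\label{conformal}
Let $g$ be a metric on $M$ and let $k\ge1$.
\begin{enumerate}
\item[i)] If $g$ is critical for $\lambda_k$ in its conformal class, then
$\sum_{i=1}^du_i^2=1$ for some $u_1,\dots,u_d\in E_k(g)$.
\item[ii)] If such functions exist, and if $\lambda_{k-1}(g)<\lambda_k(g)$
or $\lambda_k(g)<\lambda_{k+1}(g)$, then $g$ is critical for $\lambda_k$ in
its conformal class.
\end{enumerate}
\end{theorem}

\begin{remark}
The gap assumption cannot be dropped from either theorem, as the second
eigenvalue of the round sphere $\Sp^2$ shows (compare \cite{PT}). The
coordinates $x,y,z$ span $E_2(g)$ and satisfy both identities. For
$h=(3z^2-1)g$, they diagonalize $Q_h$, with
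$Q_h(x)=Q_h(y)=-\frac12Q_h(z)>0$. Both one-sided derivatives of $\lambda_2$
then equal $\mu_2(h)>0$.
\end{remark}

\end{document}
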